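# Relaxation and ensemble inequivalence in spherically constrained harmonic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quenches of the Neumann Model, a classical particle on a sphere in $N$ dimensions under an anisotropic harmonic potential, and of its soft version. We prove that, in all four dynamic phases, trajectories spend all but a vanishing fraction of any long time window close to one macroscopic state, which we give in closed form. The long time and large $N$ limits can be taken in any order. We then ask whether a canonical Generalised Gibbs Ensemble reproduces this state. In the whole of phase IV, and on both sides of the condensation line of the initial conditions, none does, whatever its $N$ multipliers. Outside one wedge of the phase diagram, the sign of an explicit number decides the question, and we calculate the partition function where it is positive. The microcanonical ensemble is valid everywhere.

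## 1 Introduction

This paper concerns the stationary state of the quenched Neumann Model and the ensembles that describe it. We derive this state from the equations of motion, and we find that the canonical Generalised Gibbs Ensemble (GGE) reproduces it in only part of the phase diagram. We first recall the question and the earlier work, and then list our results.

*Ergodicity*

Two ensembles can be built with the constants of motion $I_\mu$ of an integrable system. The Generalised Microcanonical Ensemble (GME) fixes their values [7]. The canonical GGE weights configurations by $\exp(-\sum_\mu\gamma_\mu I_\mu)$ [8]. The GGE hypothesis is that, for suitable multipliers $\gamma_\mu$, its averages equal the long time averages of a large system. With long-range interactions, microcanonical and canonical ensembles can disagree even in equilibrium [9], so the hypothesis needs to be tested.

*The model*

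In the Neumann Model (NM), $N$ harmonic modes are coupled by a spherical constraint. In the Soft Neumann Model (SNM), the constraint holds on average over the initial conditions. The spring constants follow the semi-circle law. The system starts in equilibrium at temperature $T_0$, and the scale of the spring constants is suddenly changed from $J_0$ to $J$.

*Earlier work*

This quench was studied in [2–4]. Barbier, Cugliandolo, Lozano and Nessi [1] evaluated the GGE by a saddle point with a harmonic *Ansatz*. They solved for the mode temperatures, with one function conjectured in phase IV. From the agreement with a numerical integration of the SNM, they concluded that the GGE holds in all four phases.

González-Albaladejo, Cugliandolo, Lozano and Stariolo [5] recently corrected the multipliers of [1]. They note that the saddle point defines a probability only if the weight is normalisable, and they report successful Langevin sampling in all phases at the sizes studied. Giachetti, Solfanelli and Defenu [6] use a virial relation and action-angle variables to obtain GGE predictions for the related $O(n)$ model. To our knowledge, neither the relaxation of the NM nor the existence of a canonical measure concentrated on the saddle point has been proved.

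We borrow several tools. The link between the NM and Schrödinger operators, and the generating functions of Sec. 2, are classical [10,11]. Time-averaged Weyl functions come from [12,13]. The idea of reading the asymptotic state from a conserved spectral function comes from work on BCS dynamics [14]. The entropy functional of Sec. 6.2 is that of random spectral measures [15].

*Goals & main results*

1. We prove relaxation to the harmonic state in all phases, for both models. The time needed does not grow with $N$, and the statement holds up to infinite times at finite $N$.
2. We obtain this state in closed form from the dynamics. This justifies the harmonic *Ansatz* and confirms the edge amplitude conjectured in [1].
3. We define an explicit number $\kappa$. Where $\kappa>0$, we prove that the saddle point is the unique global maximum and that the GGE reproduces the stationary state.
4. Where $\kappa<0$, we prove that no choice of multipliers reproduces it. This includes all of phase IV and open parts of the other three phases.

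The last two results do not cover the wedge $J_0<J<T_0^2/J_0$, the transition lines or the points with $\kappa=0$. There we leave the validity of the canonical ensemble undecided.

*Layout*

Sections 2 and 3 define the models and the quench. Section 4 solves the long time dynamics. Section 5 constructs the multipliers, and Sec. 6 compares the ensembles with the dynamics. We conclude in Sec. 7. Three Appendices contain technical estimates.

## 2 The model

We take unit mass. The NM obeys

$$
\dot s_\mu=p_\mu,\qquad \dot p_\mu=(\lambda_\mu-z)s_\mu,\qquad z=\frac1N\sum_\mu(p_\mu^2+\lambda_\mu s_\mu^2),\tag{1}
$$

with $\sum_\mu s_\mu^2=N$ and $\sum_\mu s_\mu p_\mu=0$. For the SNM, every sum of expressions quadratic in $(s_\mu,p_\mu)$ is averaged over the initial conditions. With this convention, Secs. 2–4 apply to both models.

The empirical distribution $\rho_N$ of $\lambda_1<\dots<\lambda_N$ tends to

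$$d\rho=\frac{\sqrt{4J^2-\lambda^2}}{2\pi J^2}\,d\lambda,$$

and $\lambda_1\to-2J$, $\lambda_N\to2J$. In Sec. 6.3 we also assume that the levels do not cluster:

$$
\lim_{\epsilon\to0}\limsup_{N\to\infty}\frac1N\,\#\{\mu:\lambda_{\mu+1}-\lambda_\mu<\epsilon/N\}=0.\tag{2}
$$

This holds for the quantiles of $\rho$. For a Gaussian orthogonal matrix, the probability that an interval of length $l$ contains at least $n$ eigenvalues is at most $(\mathrm{const}\,Nl)^n/n!$ [17]. The fraction in (2) then has mean $O(\epsilon)$. With probability as close to one as desired, it is therefore $O(\sqrt\epsilon)$ uniformly in $\epsilon$.

### 2.1 Macroscopic observables

We describe a configuration by three *profiles*,

$$
S_N=\frac1N\sum_\mu s_\mu^2\,\delta_{\lambda_\mu},\qquad P_N=\frac1N\sum_\mu p_\mu^2\,\delta_{\lambda_\mu},\qquad C_N=\frac1N\sum_\mu s_\mu p_\mu\,\delta_{\lambda_\mu}.\tag{3}
$$

We write $S[f]=\int f\,dS$, and $S(\Omega)$ for the weight of an interval $\Omega$. Convergence of profiles means convergence for every continuous $f$. The limits of $S_N$ and $P_N$ encode the mode averages $\langle s^2(\lambda)\rangle$ and $\langle p^2(\lambda)\rangle$ of [1].

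### 2.2 Conservation laws

For complex $\zeta$, let

$$
U=\int\frac{dS_N}{\zeta-\lambda},\qquad V=\int\frac{dC_N}{\zeta-\lambda},\qquad W=1-\int\frac{dP_N}{\zeta-\lambda}.\tag{4}
$$

Equation (1) and the constraints give

$$
\dot U=2V,\qquad \dot V=(\zeta-z)U-W,\qquad \dot W=-2(\zeta-z)V.\tag{5}
$$

Hence $\Delta_N=UW+V^2$ is conserved. In the NM it generates the Uhlenbeck integrals:

$$
\Delta_N(\zeta)=\frac1N\sum_\mu\frac{I_\mu}{\zeta-\lambda_\mu},\qquad I_\mu=s_\mu^2+\frac1N\sum_{\nu(\ne\mu)}\frac{(s_\mu p_\nu-s_\nu p_\mu)^2}{\lambda_\nu-\lambda_\mu}.\tag{6}
$$

In both models, $\Delta_N=\zeta^{-1}-2e\,\zeta^{-2}+\dots$, where $e=(P_N[1]-S_N[\lambda])/2$ is the energy density.

## 3 Initial conditions and quench protocol

The initial conditions are drawn from the Boltzmann measure at temperature $T_0$, with spring constants $\lambda_\mu J_0/J$. We use the variables

$$
\alpha=\frac{T_0}{J},\qquad \beta=\frac{T_0}{J_0},\qquad \zeta=J\Big(g+\frac1g\Big),\quad |g|<1,\tag{7}
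$$

so that $\int d\rho/(\zeta-\lambda)=g/J$.

The initial profiles converge, in probability for the NM, to those of the equilibrium spherical model [1,16]:

$$
P=T_0\,\rho,\qquad C=0,\qquad S=\frac{\beta J}{a_0-\lambda}\,\rho+\max(1-\beta,0)\,\delta_{2J}.
$$

Here $a_0=J(\beta+1/\beta)$ for $\beta\ge1$, and $a_0=2J$ otherwise. For the strict constraint, the limit of $S_N$ also follows from the static argument of Sec. 6.2 with $\gamma=-\lambda/(2\beta J)$.

Partial fractions in (4) give $\Delta_N\to\Delta$, locally uniformly outside $[-2J,2J]$, with

$$
\Delta=\frac gJ\,\frac{1-\alpha g}{1-g/\beta}\quad(\beta\ge1),\qquad \Delta=\frac gJ\,\frac{(1-\alpha g)(1-\beta g)}{(1-g)^2}\quad(\beta\le1).\tag{8}
$$

Set $z_f=J(\alpha+1/\alpha)$ for $\alpha\ge1$, and $z_f=2J$ otherwise. Then

$$
\Delta(x)>0\ \text{ for }x>z_f,\qquad \Delta(x+i0)\notin[0,\infty)\ \text{ for almost every }x<z_f.\tag{9}
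$$

For $|x|>2J$ this follows from the sign of $g(1-\alpha g)$. On the cut, $|g|=1$, and $\Delta$ is real at only finitely many points. Otherwise the rational function (8) would satisfy $\Delta(g)=\Delta(1/g)$, whereas it vanishes at $g=0$ and diverges at $g=\infty$.

## 4 Analytic solution in the long time and large $N$ limits

In this Section we show that property (9) alone determines the stationary state. An overline denotes the average over a time window $[t_0,t_0+\tau]$.

**Result 1.** *Take one trajectory for each $N$. Suppose that $\Delta_N\to\Delta$ locally uniformly outside $[-2J,2J]$, and that (9) holds for some $z_f\ge2J$. Then there are positive measures $S_*$ and $P_*$ whose transforms (4) are*

$$
U_*=\frac{\sqrt\Delta}{\sqrt{\zeta-z_f}},\qquad W_*=(\zeta-z_f)\,U_*.\tag{10}
$$

*For every continuous $f$,*

$$
\overline{|S_N[f]-S_*[f]|}+\overline{|P_N[f]-P_*[f]|}+\overline{|C_N[f]|}\;\longrightarrow\;0\tag{11}
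$$

*as $N$ and $\tau$ tend to infinity in any manner, uniformly in $t_0$.*

For the quench, this has the following meaning. Given $f$ and $\epsilon>0$, there is a time $\tau_0$, independent of $N$, such that with probability tending to one the left side of (11) is below $\epsilon$ in *every* window longer than $\tau_0$.

To prove it, we fix any sequence of windows with $N,\tau\to\infty$. It suffices to establish (11) along a subsequence. We use two standard facts about the upper half-plane. A bounded harmonic function is determined by its boundary values almost everywhere. An analytic function with positive imaginary part has finite, non-zero boundary values almost everywhere.

### 4.1 The Riccati variables

The convergence of $\Delta_N$ bounds the energy density. Hence $P_N[1]$ and $z$ are bounded uniformly in $N$ and $t$.

Let $\operatorname{Im}\zeta>0$, let $r$ be either square root of $\Delta_N$, and set $m=(r-V)/U$. Then $Um^2+2Vm=W$, which reads

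$$
\frac1N\sum_\mu\frac{(p_\mu+ms_\mu)^2}{\zeta-\lambda_\mu}=1.\tag{12}
$$

Conjugating one of the two factors in the numerator changes the right side into $1-2ir\operatorname{Im}m$. The imaginary part of the resulting identity is

$$
2\operatorname{Re}r\,\operatorname{Im}m=\frac{\operatorname{Im}\zeta}{N}\sum_\mu\frac{|p_\mu+ms_\mu|^2}{|\zeta-\lambda_\mu|^2}\ \ge\ \frac{\operatorname{Im}\zeta}{\max_\mu|\zeta-\lambda_\mu|},\tag{13}
$$

where the inequality follows from (12). Thus $\operatorname{Re}r\ne0$, and $\Delta_N$ avoids $(-\infty,0]$. By Hurwitz's theorem, so does $\Delta$.

With the principal square root, define

$$
m_\pm=\frac{\sqrt{\Delta_N}\mp V}{U}.
$$

Both have positive imaginary part by (13). By (5), they obey

$$
\dot m_\pm=\pm\,(m_\pm^2-\zeta+z).\tag{14}
$$

On compact subsets of $\mathbb C\setminus(-\infty,z_f]$, the functions $U$, $1/U$ and $m_\pm$ are bounded uniformly in $t$ and in large $N$. On compact subsets of the upper half-plane, $\operatorname{Im}m_\pm$ is also bounded below.

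By Montel's theorem, we may assume that

$$w_N=\overline{\sqrt{\Delta_N}/U}\;\longrightarrow\; w$$

locally uniformly. Since $V/U=\frac12\,d\ln U/dt$, we have $\overline{m_\pm}=w_N+O(1/\tau)$. Averaging the identity

$$
\frac{d}{dt}\ln\operatorname{Im}m_+=2\operatorname{Re}m_+-\frac{\operatorname{Im}\zeta}{\operatorname{Im}m_+}
$$

shows that $\operatorname{Re}w>0$ in the upper half-plane. There, $0<\arg w<\pi/2$. On $(z_f,\infty)$, $w$ is positive.

### 4.2 The growth rate below $z_f$

Let $\varphi$ solve $\ddot\varphi=(\zeta-z)\varphi$, with $\varphi(t_0)=0$ and $\dot\varphi(t_0)=1$. By (14), the functions $\exp(\mp\int m_\pm\,dt)$ solve the same equation. Therefore

$$
D(\zeta)\equiv\varphi(t_0+\tau)=\frac{e^{\tau\overline{m_-}}-e^{-\tau\overline{m_+}}}{m_+(t_0)+m_-(t_0)}.
$$

The growth rate $\ell_N=\tau^{-1}\ln|D|$ thus tends to $\operatorname{Re}w$, locally uniformly in the upper half-plane.

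Fix $R>0$ and let $E_N=\{x\in[-R,R]:\Delta_N(x)<0\}$. On this set a conserved quadratic form prevents $\varphi$ from growing. In App. A we deduce that, for $0<y\le1$,

$$
\int_{E_N}\ell_N(x+iy)\,dx\le \mathrm{const}\,\Big(\frac1\tau+y\Big),\tag{15}
$$

with a constant independent of $N$, $y$ and the window.

We next show that $E_N$ is not too thin. The harmonic function $\theta_N=\arg\Delta_N$ is bounded by $\pi$. Its boundary values have modulus $\pi$ on $E_N$ and vanish almost everywhere else in $[-R,R]$. Since $\theta_N\to\theta=\arg\Delta$ in the half-plane, the boundary values converge weakly. Hence, for any continuous $f\ge0$,

$$\int_{-R}^R|\theta|\,f\,dx\le\pi\liminf_N\int_{E_N}f\,dx .$$

Taking $f(x)=\operatorname{Re}w(x+iy)$ and using (15), we obtain

$$
\int_{-R}^R|\theta(x)|\operatorname{Re}w(x+iy)\,dx=O(y).
$$

By (9), $\theta(x)\ne0$ for almost every $x<z_f$. Since $R$ is arbitrary, Fatou's lemma gives $\operatorname{Re}w(x+i0)=0$ for almost every such $x$.

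The bounded harmonic function $\arg w$ therefore equals $\pi/2$ to the left of $z_f$ and $0$ to its right. So $w$ is a positive multiple of $\sqrt{\zeta-z_f}$. For large real $\zeta$, (4) gives the uniform expansion

$$\frac{\sqrt{\Delta_N}}{U}=\sqrt\zeta\,\Big[1-\frac{z}{2\zeta}+O(\zeta^{-2})\Big].$$

Comparing the two, we find

$$
w=\sqrt{\zeta-z_f},\qquad \overline z\to z_f.\tag{16}
$$

### 4.3 Temporal fluctuations

Take real $\zeta>z_f$, where $m_\pm$ are real. We know that $\overline{m_\pm}\to w$. Averaging (14) and using (16) also gives $\overline{m_\pm^2}\to\zeta-z_f=w^2$. Therefore

$$\overline{(m_\pm-w)^2}\to0.$$

The relations

$$
U=\frac{2\sqrt{\Delta_N}}{m_++m_-},\qquad V=\frac U2(m_--m_+),\qquad W=Um_+m_-
$$

show that $(U,V,W)\to(U_*,0,W_*)$ in time-averaged mean square.

The profiles have bounded total weight. Moreover, the functions $1/(\zeta-\lambda)$ with large real $\zeta$ span a dense set of continuous functions on any fixed bounded interval. The existence of $S_*$ and $P_*$, and Eq. (11), follow. This proves Result 1.

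### 4.4 Temperature spectra

The second identity in (10) is equivalent to $P_*=(z_f-\lambda)S_*$, which is the harmonic *Ansatz*. Inserting (8) gives Table 1.

| Phase | Parameters | $W_*$ | $T(2J)/J$ |
|---|---|---|---|
| I | $\alpha>1,\ \beta>1$ | $(1-\alpha g)\sqrt{\dfrac{1-g/\alpha}{1-g/\beta}}$ | $\sqrt{\dfrac{1-1/\alpha}{1-1/\beta}}\Big[\alpha-\dfrac12+\dfrac{\alpha-1}{2(\beta-1)}\Big]$ |
| II | $\alpha<1,\ \beta>1$ | $(1-g)\sqrt{\dfrac{1-\alpha g}{1-g/\beta}}$ | $\sqrt{\dfrac{1-\alpha}{1-1/\beta}}$ |
| III | $\alpha<1,\ \beta<1$ | $\sqrt{(1-\alpha g)(1-\beta g)}$ | $\dfrac{\alpha+\beta-2\alpha\beta}{2\sqrt{(1-\alpha)(1-\beta)}}$ |
| IV | $\alpha>1,\ \beta<1$ | $\dfrac{1-\alpha g}{1-g}\sqrt{(1-g/\alpha)(1-\beta g)}$ | $\infty$ |

Table 1: **The stationary state and its edge temperature.** All square roots equal one at $g=0$.

Stieltjes inversion yields

$$
P_*=T\rho,\qquad S_*=\frac{T}{z_f-\lambda}\,\rho+q\,\delta_{2J},\qquad T(2J\cos\vartheta)=-\frac{J\operatorname{Im}W_*(g=e^{i\vartheta})}{\sin\vartheta}.\tag{17}
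$$

The condensate is $q=\sqrt{(1-\alpha)(1-\beta)}$ in phase III and vanishes elsewhere. This value agrees with [1], as do the kinetic energies obtained by expanding $W_*$ at $g=0$. In phase IV,

$$
T(\lambda)\simeq\frac{J^2(\alpha-1)^{3/2}\sqrt{(1-\beta)/\alpha}}{2J-\lambda}\qquad(\lambda\to2J),
$$

which is the amplitude conjectured there.

## 5 The Generalised Gibbs Ensemble

From here on we work with the strict constraints, for which the $I_\mu$ are exactly conserved.

### 5.1 The measure

The GGE has density $Z_N^{-1}\exp(-\sum_\mu\gamma_\mu I_\mu)$ with respect to the area of the sphere times the Lebesgue measure on $\vec p\perp\vec s$. From (6),

$$
\sum_\mu\gamma_\mu I_\mu=\sum_\mu\gamma_\mu s_\mu^2+Q,\qquad Q=\frac1N\sum_{\mu<\nu}K_{\mu\nu}(s_\mu p_\nu-s_\nu p_\mu)^2,\qquad K_{\mu\nu}=\frac{\gamma_\mu-\gamma_\nu}{\lambda_\nu-\lambda_\mu}.\tag{18}
$$

Suppose that some $K_{\mu\nu}$ is negative. For $\vec s$ along the axis $\mu$, the form $Q$ is negative for $\vec p$ along the axis $\nu$. A negative direction persists for nearby $\vec s$, so $Z_N=\infty$. Thus *the multipliers of a normalisable GGE do not increase with $\lambda_\mu$*.

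We say that a sequence of ensembles *reproduces the stationary state* if $(S_N,P_N,C_N)\to(S_*,P_*,0)$ in probability. By Result 1, this is exactly the requirement that ensemble and time averages agree, for large $N$, for all bounded continuous functions of $S_N[f]$, $P_N[f]$ and $C_N[f]$.

### 5.2 The multipliers $\gamma(\lambda)$

For a function $\gamma$, write

$$K(\lambda,\lambda')=\frac{\gamma(\lambda)-\gamma(\lambda')}{\lambda'-\lambda},\qquad KS(\lambda)=\int K(\lambda,\lambda')\,dS(\lambda').$$

The saddle-point equation of [1,5] is

$$
KS_*=\frac1{2T}.\tag{19}
$$

We solve it in a form that displays the convexity of $\gamma$.

Let $\mathcal R$ be the part of the four open phases in which $\beta\le\max(\alpha,1/\alpha)$. It excludes only the wedge $J_0<J<T_0^2/J_0$. In particular, it contains phases III and IV, and all quenches off the transition lines that inject energy. We stay in $\mathcal R$ for the rest of this Section.

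Let $u_1\le u_2$ be the two numbers $\min(\alpha,1/\alpha)$ and $\min(\beta,1/\beta)$, in increasing order. Continue $W_*$ to the upper half-plane of $h=1/g$. Table 1 shows that its argument on the real axis is $\pi/2$ on $(u_1,u_2)$, and $0$ or $\pi$ elsewhere. Hence $\operatorname{Im}W_*>0$ in that half-plane, and the Herglotz representation gives

$$
W_*=1-\int\frac{d\varpi(u)}{h-u},\qquad\varpi\ge0.
$$

The measure $\varpi$ has an atom of weight $\sqrt{\alpha\beta}$ at $0$ and a density on $[u_1,u_2]$. In phase IV it also has an atom at $1$. Equation (17) becomes

$$
T(\lambda)=J\int\frac{d\varpi(u)}{1+u^2-u\lambda/J}\ \ge\ T_\infty\equiv J\sqrt{\alpha\beta}\qquad(\lambda<2J).\tag{20}
$$

This integral continues $T$ to a function that tends to $T_\infty$ at infinity and has non-negative imaginary part in the upper half-plane. So $-1/T$ also has non-negative imaginary part. It is analytic on $(-\infty,2J]$, because at $2J$ the function $T$ is either regular or, in phase IV, has an isolated pole. A second Herglotz representation gives

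$$
\frac1{2T(\lambda)}=\frac1{2T_\infty}-\int\frac{d\omega(x)}{x-\lambda}.\tag{21}
$$

The positive measure $\omega$ has compact support in $(2J,\infty)$. It is obtained by Stieltjes inversion of the elementary function $1/T$.

We now define

$$
\gamma_*(\lambda)=\mathrm{const}-\frac{\lambda}{2T_\infty}+\int\frac{d\omega(x)}{U_*(x)(x-\lambda)},\tag{22}
$$

with the constant fixed by $S_*[\gamma_*]=0$. Its kernel is

$$
K_*(\lambda,\lambda')=\frac1{2T_\infty}-\int\frac{d\omega(x)}{U_*(x)(x-\lambda)(x-\lambda')}.\tag{23}
$$

Integrating against $S_*$ cancels the factor $U_*(x)$ and returns (21). Thus $\gamma_*$ solves (19).

Since $U_*(x)>0$ for $x>2J$, the function $\gamma_*$ is convex and $K_*$ is non-increasing in each argument. The minimum of $K_*$ on $[-2J,2J]^2$ is

$$
\boxed{\ \kappa=-\gamma_*'(2J)=\frac1{2T_\infty}-\int\frac{d\omega(x)}{U_*(x)(x-2J)^2}\ }\tag{24}
$$

### 5.3 The sign of $\kappa$

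If $\omega=0$, then $\kappa=1/(2T_\infty)$. Otherwise, the mean value theorem and (21) at $\lambda=2J$ give

$$
\kappa=\frac1{2\eta}\Big[\frac1{T(2J)}-\frac{1-\eta}{T_\infty}\Big],\qquad \eta=\int\frac{x_0-2J}{x_0-\lambda}\,dS_*(\lambda)\in(0,1),\tag{25}
$$

for some $x_0$ in the convex hull of the support of $\omega$.

When $\alpha$ and $\beta$ stay in a compact subset of $(0,\infty)$, (20) keeps the singularities and zeros of $T$ in a bounded set. So $x_0$ stays bounded and, since $T\ge T_\infty$, the factor $1-\eta$ stays away from zero. Table 1 then gives three conclusions.

- In phase IV, $T(2J)=\infty$, so $\kappa<0$ everywhere.
- We have $T(2J)\to\infty$ as $\beta\to1$ at fixed $\alpha\ne1$, and as $\alpha\to1$ at fixed $\beta<1$. So $\kappa<0$ near these lines in phases I, II and III.
- On the equilibrium line $\alpha=\beta$, and on the curve $\alpha\beta=1$ in phase II, $T(2J)=T_\infty$. Near their points, $x_0\ge J(u_2+1/u_2)$ keeps $\eta$ away from zero. So $\kappa>0$ near them.

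As an example, take the curve $T_0^2=JJ_0$ in phase IV. There $T=J(z_f-\lambda)/(2J-\lambda)$, so $\omega$ is a single atom of weight $(z_f-2J)/(2J)$ at $z_f$. Using $U_*(z_f)=1/(T_0-J)$, we find

$$
\kappa=-\frac1{2(T_0-J)}.
$$

## 6 Comparison between static and dynamic results

We consider first the microcanonical ensemble, and then the canonical one for each sign of $\kappa$.

### 6.1 The microcanonical ensemble

Take any sequence of probability measures that are invariant under the dynamics and for which $\Delta_N\to\Delta$ in probability. By invariance, the mean of $\min(1,|S_N[f]-S_*[f]|)$ equals the mean of its time average. This tends to zero by Result 1, and the same argument applies to $P_N$ and $C_N$.

Every such sequence therefore reproduces the stationary state. In particular, the GME built on a typical initial condition does so in the whole phase diagram.

### 6.2 The canonical ensemble for $\kappa>0$

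**Result 2.** *In $\mathcal R$, if $\kappa>0$, the GGE with $\gamma_\mu=\gamma_*(\lambda_\mu)$ is normalisable for large $N$ and reproduces the stationary state. Moreover,*

$$
\lim_{N\to\infty}\frac{\ln Z_N}{N}=\frac12+\int d\rho\,\ln\frac{2\pi T(\lambda)}{\sqrt{z_f-\lambda}}.\tag{26}
$$

*Integration over the momenta*

For $\vec p\perp\vec s$, Eqs. (18) and (23) give

$$
Q=\sum_\mu K_*S_N(\lambda_\mu)\,p_\mu^2+\frac1N\int\frac{d\omega(x)}{U_*(x)}\Big(\sum_\mu\frac{s_\mu p_\mu}{x-\lambda_\mu}\Big)^2.\tag{27}
$$

For large $N$, the coefficients in the first sum lie between $\kappa/2$ and $1/(2T_\infty)$. The second term is a positive form of bounded trace. Both this term and the restriction to a hyperplane change the determinant by factors bounded above and below.

The integral over $\vec p$ therefore leaves the weight $\pi^{N/2}e^{-N\mathcal E(S_N)+o(N)}$, uniformly in $\vec s$, where

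$$\mathcal E(S)=S[\gamma_*]+\frac12\int d\rho\,\ln K_*S .$$

Adding the entropy of the sphere leads to the functional

$$
F(S)=\frac12\int d\rho\,\ln\frac{dS}{d\rho}-\mathcal E(S)\tag{28}
$$

on probability measures on $[-2J,2J]$. Here $dS/d\rho$ is the density of the absolutely continuous part. We now prove that $S_*$ is its only maximum.

*The global maximum*

Let $A=T/(z_f-\lambda)$. In $P_*=(z_f-\lambda')S_*$, write $z_f-\lambda'=(z_f-\lambda)+(\lambda-\lambda')$. Equation (19) and $S_*[\gamma_*]=0$ then give

$$
\gamma_*+K_*P_*=\frac1{2A}.\tag{29}
$$

Take $S$ with $F(S)>-\infty$, and decompose it as $dS=uA\,d\rho+dS_{\rm sing}$. Define

$$v=2T\,K_*S,\qquad \phi(u)=u-1-\ln u,\qquad d\sigma=A\,\phi(u)\,d\rho+dS_{\rm sing}\ge0.$$

By (29) and the symmetry of $K_*$,

$$2S[\gamma_*]=\int(u-v)\,d\rho+S_{\rm sing}[1/A].$$

Therefore

$$
2[F(S_*)-F(S)]=\sigma[1/A]-\int\phi(v)\,d\rho.\tag{30}
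$$

To bound the last term, set $\tilde K(\lambda',\lambda)=K_*(\lambda',\lambda)-K_*(\lambda',2J)$, which is non-negative by (23). Then

$$
v(\lambda')=2T(\lambda')\Big[K_*(\lambda',2J)+\int\tilde K\,Au\,d\rho+\int\tilde K\,dS_{\rm sing}\Big].
$$

For $S=S_*$ we have $u=v=1$, and the last integral vanishes because $\tilde K(\lambda',2J)=0$. For general $S$, the first two terms are thus a convex combination of $1$ and the values of $u$. Jensen's inequality and $\phi'<1$ give

$$\phi(v(\lambda'))\le2T(\lambda')\int\tilde K(\lambda',\lambda)\,d\sigma(\lambda).$$

We integrate this bound over $\rho$ and use (29) again. Equation (30) becomes

$$
2[F(S_*)-F(S)]\ \ge\ \int\Big[\frac1{A(2J)}+2\gamma_*(\lambda)-2\gamma_*(2J)\Big]d\sigma(\lambda).\tag{31}
$$

The bracket is at least $2\kappa(2J-\lambda)$. Hence $F(S)\ge F(S_*)$ forces $u=1$ almost everywhere, with $S_{\rm sing}$ concentrated at $2J$. Normalisation then gives $S=S_*$.

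*Concentration*

Laplace's method, detailed in App. B, now gives $S_N\to S_*$ in probability. It also gives

$$\frac{\ln Z_N}{N}\to\frac12\ln(2\pi^2{\rm e})+F(S_*),$$

which is (26).

Given $\vec s$, Eq. (27) shows that the covariance of $\vec p$ has bounded norm. It differs from the diagonal matrix with entries $1/[2K_*S_N(\lambda_\mu)]$ by a matrix of bounded trace norm. The conditional variances of $P_N[f]$ and $C_N[f]$ are therefore $O(1/N)$. By (19), their means tend to $\int fT\,d\rho$ and to $0$. This proves Result 2.

### 6.3 The canonical ensemble for $\kappa<0$

When $\kappa<0$, the function $\gamma_*$ increases near the edge and its partition function diverges. This alone does not settle the question, because other multipliers could depend irregularly on $\mu$ and $N$, or diverge at the edges. We now exclude all of them.

**Result 3.** *In $\mathcal R$, if $\kappa<0$ and (2) holds, no sequence of normalisable GGEs reproduces the stationary state, even along a subsequence of sizes.*

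Suppose that one does. We will show that its multipliers converge to a non-increasing solution of (19), and that no such solution exists. Let $\gamma^{(N)}(\lambda)$ interpolate the multipliers linearly. It is non-increasing by Sec. 5.1. Since $\sum_\mu I_\mu=N$, we may set $\gamma^{(N)}(0)=0$.

*Fixing the position*

Choose one $\vec s$ for each $N$ such that $S_N\to S_*$ and, conditionally on $\vec s$, $(P_N,C_N)\to(P_*,0)$ in probability. Brackets now denote this conditional Gaussian average, of weight $e^{-Q}$. For any linear form $X$,

$$
\langle X^2\rangle=\frac12\sup_{\vec p\perp\vec s}\frac{X^2}{Q}.\tag{32}
$$

Let $\Omega=[a,b]\subset(-2J,2J)$. The limiting profiles have no atoms at its ends, and $C_N[f]^2\le S_N[f^2]P_N[1]$. So $P_N(\Omega)\to P_*(\Omega)$ and $C_N(\Omega)^2\to0$ in probability.

Each of these is a non-negative quadratic form $Y$ in a centred Gaussian vector, and so satisfies $\langle Y^2\rangle\le3\langle Y\rangle^2$. The Paley–Zygmund inequality then bounds its mean, and uniform integrability gives

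$$
\langle P_N(\Omega)\rangle\to P_*(\Omega),\qquad\langle C_N(\Omega)^2\rangle\to0.\tag{33}
$$

*An upper bound on the multipliers*

Choose numbers $k_\nu\ge0$ that vanish for $\lambda_\nu\in\Omega$ and otherwise satisfy $k_\nu\le K_{\mu\nu}$ for all $\lambda_\mu\in\Omega$. Set $d=N^{-1}\sum_\nu k_\nu s_\nu^2$. If $d>0$, define for $\lambda_\mu\in\Omega$

$$
X_\mu=\frac1{Nd}\sum_\nu k_\nu s_\nu(s_\nu p_\mu-s_\mu p_\nu).
$$

The Cauchy–Schwarz inequality gives $X_\mu^2\le Q/d$. By (32), $\langle X_\mu^2\rangle\le1/(2d)$.

On the modes in $\Omega$, the vectors $(X_\mu)$ and $(p_\mu)$ differ by a multiple of $(s_\mu)$. They therefore have the same projection orthogonal to $(s_\mu)$, and

$$
\langle P_N(\Omega)\rangle\le\frac{\rho_N(\Omega)}{2d}+\frac{\langle C_N(\Omega)^2\rangle}{S_N(\Omega)}.
$$

By (33), $\limsup d\le1/(2\min_\Omega T)$. Monotonicity allows us to take for $k_\nu$ the integrands below, so

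$$
\limsup_N\Big[\int_{\lambda'>b}\frac{\gamma^{(N)}(b)-\gamma^{(N)}(\lambda')}{\lambda'-a}\,dS_N+\int_{\lambda'<a}\frac{\gamma^{(N)}(\lambda')-\gamma^{(N)}(a)}{b-\lambda'}\,dS_N\Big]\le\frac1{2\min_\Omega T}.\tag{34}
$$

By (20), the right side never exceeds $1/(2T_\infty)$.

*The limiting multipliers*

For $b<0$, keep only $\lambda'>0$ in the first integral of (34). This bounds $\limsup\gamma^{(N)}(b)$ independently of $b$. The second integral similarly bounds $-\gamma^{(N)}(a)$ for $a>0$. By Helly's theorem, a subsequence converges on $(-2J,2J)$ to a bounded non-increasing function $\gamma$. We extend it to $\pm2J$ by continuity.

Next take $a=2J-2\delta$ and $b=2J-\delta$ in (34). This gives

$$
\limsup_N\int_{\lambda'>2J-\delta}\big|\gamma^{(N)}(\lambda')-\gamma^{(N)}(2J-\delta)\big|\,dS_N\le\frac{\delta}{T_\infty}.
$$

The same estimate holds at the left edge. Exceptional multipliers at the edges thus carry no weight, even in the presence of a condensate. Since $S_*$ has no interior atoms, $\gamma^{(N)}S_N\to\gamma S_*$ weakly.

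We pass to the limit in (34) and shrink $\Omega$ to a continuity point of $\gamma$. Fatou's lemma gives, for the kernel $K$ of $\gamma$,

$$
KS_*\le\frac1{2T}\quad\text{almost everywhere.}\tag{35}
$$

Appendix C uses (2) to prove that equality holds. So $\gamma$ solves (19) almost everywhere.

*Uniqueness*

Add a constant to $\gamma-\gamma_*$ to obtain a bounded function $\xi\ge1$. Subtracting the two versions of (19) gives

$$\int\frac{\xi(\lambda')-\xi(\lambda)}{\lambda-\lambda'}\,dS_*(\lambda')=0$$

for almost every $\lambda$, with absolute convergence. Let $U_\xi=\int\xi\,dS_*/(\zeta-\lambda)$. The Plemelj formula gives $U_\xi(\lambda+i0)=\xi(\lambda)U_*(\lambda+i0)$ almost everywhere on the cut. On the rest of the real axis, $U_\xi$ and $U_*$ have the same sign.

Both are transforms of positive measures, so $\arg U_\xi-\arg U_*$ is bounded and harmonic in the upper half-plane. Its boundary values vanish, so $U_\xi/U_*$ is constant. Hence $\xi$ is constant almost everywhere.

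It follows that $\gamma_*$ is non-increasing, which contradicts $\gamma_*'(2J)=-\kappa>0$. This proves Result 3.

## 7 Conclusions

The harmonic state found in [1] is the stationary state of both the strict and the soft Neumann Models. It is reached in a time independent of the size, and it dominates every later window of sufficient length. Table 2 summarises which ensembles describe it.

| Region | GME | Canonical GGE |
|---|---|---|
| Phases I–III within $\mathcal R$, $\kappa>0$ | valid | valid, with multipliers (22) |
| Phases I–III within $\mathcal R$, $\kappa<0$ | valid | fails for all multipliers |
| Phase IV | valid | fails for all multipliers |
| Wedge $J_0<J<T_0^2/J_0$, transition lines, $\kappa=0$ | valid | not decided here |

Table 2: **Validity of the two ensembles.**

The failure has a simple origin. Normalisability forces the multipliers to be monotone, and through (19) this limits how much hotter the edge modes can be than the bulk. The dynamics obey no such limit, and in phase IV the edge temperature diverges.

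This mechanism differs from the failures of the GGE in quantum chains that were cured by adding missing charges [18]. Here the set of integrals is complete, and fixing their values gives the right answer.

Result 3 does not exclude a GGE that mixes several macroscopic states and matches some mean values. It does imply that, where $\kappa<0$, agreement with a Langevin process such as that of [5] cannot reflect a canonical measure concentrated on the stationary state at large $N$. It would be interesting to determine the lifetime of the saddle point under those stochastic dynamics. The remaining wedge is also open, since the sign argument leading to (20) fails there.

## A The growth rate near the real axis

We prove (15) for $\tau\ge1$.

By (5), the form $U\dot\varphi^2-2V\varphi\dot\varphi-W\varphi^2$ is constant in time, and it equals $U(t_0)$. Multiplying by $U(t)$ gives

$$
(U\dot\varphi-V\varphi)^2-\Delta_N\varphi^2=U(t)\,U(t_0).
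$$

On $E_N$ both terms on the left are non-negative. Hence

$$D^2\le|\Gamma(t_0)\,\Gamma(t_0+\tau)|,\qquad \Gamma=-\frac{U}{\sqrt{\Delta_N}}=-\frac{2}{m_++m_-}.$$

The function $\Gamma$ maps the upper half-plane into itself. So $\operatorname{Re}\sqrt{-i\Gamma}$ is positive and harmonic, and it is at least $|\Gamma/2|^{1/2}$. The Poisson representation gives

$$
\int\frac{|\Gamma(x)|^{1/2}}{\pi(1+x^2)}\,dx\le|2\Gamma(i)|^{1/2},
$$

and the right side is bounded uniformly in $N$ and $t$. Using $\frac12\ln|\Gamma|\le|\Gamma|^{1/2}$, we obtain

$$
\int_{E_N}\ell_N(x)\,dx\le\frac{\mathrm{const}}{\tau}.\tag{A.1}
$$

The function $D$ is entire of order $1/2$. Its zeros $x_j$ are the Dirichlet eigenvalues of $\partial_t^2+z(t)$ on the window. By the min-max principle, $|x_j+(\pi j/\tau)^2|\le\sup|z|$. Hadamard's factorisation gives

$$
\ell_N(x+iy)-\ell_N(x)=\frac1{2\tau}\sum_j\ln\Big[1+\frac{y^2}{(x-x_j)^2}\Big]\ge0.\tag{A.2}
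$$

We integrate this over $[-R,R]$. There are $O(\tau)$ zeros with $x_j\ge-2R$, and each contributes at most $\pi y/\tau$. The others contribute at most $(4Ry^2/\tau)\sum x_j^{-2}=O(y^2)$. Adding these bounds to (A.1) proves (15).

## B Laplace's method on the sphere

We move any $\lambda_\mu$ outside $[-2J,2J]$ to the nearest end, which changes the exponent by $o(N)$. We measure distances between profiles with the Wasserstein metric.

Divide $[-2J,2J]$ into $n$ equal cells, with weights $\rho_j$ and containing $N_j$ modes. Under the uniform measure on the sphere, the weights $y_j$ that $S_N$ gives to the cells have density proportional to $\prod_jy_j^{N_j/2-1}$. By Stirling's formula, their large deviation rate is $\frac12\sum_j\rho_j\ln(\rho_j/y_j)$.

Let $S^y$ spread the weight $y_j$ over cell $j$ in proportion to $\rho$. The entropy term of $F(S^y)$ is exactly minus this rate. The distance from $S^y$ to $S_N$ is $O(1/n)$. So is $\mathcal E(S^y)-\mathcal E(S_N)$, because $K_*$ is smooth and bounded below.

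For large fixed $n$, the configurations at distance at least $2\epsilon$ from $S_*$ therefore contribute at most

$$
\exp N\Big[\sup_{\operatorname{dist}(S,S_*)\ge\epsilon}F(S)+O(1/n)+o(1)\Big]
$$

to the spherical average of $e^{-N\mathcal E}$. The whole average obeys the same bound with $F(S_*)$ in place of the supremum.

For a lower bound, take $y_j$ near the cell weights of $S_*$. By Jensen's inequality, this coarse graining does not lower the entropy. The whole average is thus at least $\exp N[F(S_*)-O(1/n)-o(1)]$.

Relative entropy is lower semicontinuous, so $F$ is upper semicontinuous on a compact space. Its maximum is unique, so the supremum above is strictly less than $F(S_*)$. Taking $n$ large proves that $S_N\to S_*$ in probability. Since the area of the sphere is $(2\pi{\rm e})^{N/2+o(N)}$, it also gives the limit of $N^{-1}\ln Z_N$ used in Sec. 6.2.

## C The reverse inequality for arbitrary multipliers

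We prove equality in (35).

Insert $\vec p=\vec e_\mu-s_\mu\vec s/N$ in (32), where $\vec e_\mu$ is the unit vector along the axis $\mu$. Adding a multiple of $\vec s$ to $\vec p$ does not change $Q$, so

$$
\langle p_\mu^2\rangle\ge\frac{(1-s_\mu^2/N)^2}{2d_\mu},\qquad d_\mu=\frac1N\sum_{\nu(\ne\mu)}K_{\mu\nu}s_\nu^2.\tag{C.1}
$$

Fix $\epsilon>0$ and closed intervals $\Omega$ and $\Omega'$ in $(-2J,2J)$, with $\Omega$ in the interior of $\Omega'$. Since $S_*$ has no atoms there, $s_\mu^2/N\to0$ uniformly for $\lambda_\mu\in\Omega$.

Call a mode in $\Omega$ *exceptional* if $K_{\mu\nu}>M$ for some $\lambda_\nu\in\Omega'$. Between such a pair of levels, $\gamma^{(N)}$ drops by more than $M$ times their distance. Among these intervals, choose a subfamily with the same union that covers no point more than twice. The total drop of $\gamma^{(N)}$ on $\Omega'$ is bounded, so the union has length $O(1/M)$.

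Each exceptional level is an end of a level spacing contained in this union. At most $O(N/(M\epsilon'))$ of these spacings are at least $\epsilon'/N$ long, and (2) controls the number of shorter ones. Taking first $\epsilon'$ small and then $M$ large, we have fewer than $\epsilon^2N$ exceptional modes for large $N$.

Now choose $\delta$ so small that, for all $\lambda\in\Omega$ and large $N$, the interval $[\lambda-\delta,\lambda+\delta]$ lies in $\Omega'$ and has $S_N$-weight at most $\epsilon/M$. Let $0\le\chi\le1$ be continuous, zero near the origin and one outside $[-\delta,\delta]$. For every non-exceptional mode in $\Omega$,

$$
d_\mu\le\epsilon+H_N(\lambda_\mu),\qquad H_N(\lambda)=\int\chi(\lambda-\lambda')\,\frac{\gamma^{(N)}(\lambda')-\gamma^{(N)}(\lambda)}{\lambda-\lambda'}\,dS_N(\lambda').
$$

We know that $S_N\to S_*$ and $\gamma^{(N)}S_N\to\gamma S_*$. So, along any points tending to a continuity point $\lambda$ of $\gamma$, the function $H_N$ converges to a limit no larger than $KS_*(\lambda)$.

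We sum (C.1) over the non-exceptional modes and use (33). This gives

$$
\int_\Omega T\,d\rho\ \ge\ \int_\Omega\frac{d\rho}{2(\epsilon+KS_*)}-\frac\epsilon2.
$$

Let $\epsilon\to0$. Since $T\le1/(2KS_*)$ by (35), the two integrands agree almost everywhere in $\Omega$. The interval $\Omega$ was arbitrary, so (19) holds almost everywhere.
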